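\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[centering,margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bbe}{\mathbf{e}}
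\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}

\begin{document}

\title[Cluster Ensembles in Arbitrary Kac-Moody Type]{Cluster Ensembles and Richardson Varieties in Arbitrary Kac-Moody Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coordinate ring of every double Bruhat cell and every open Richardson variety of every Kac-Moody group is a locally acyclic cluster algebra, equal to its upper cluster algebra. The Cartan matrix is not assumed symmetrizable. The exchange matrices then need not be skew-symmetrizable, and we show that they nevertheless admit unlimited mutation. For double Bruhat cells we extend the cluster ensemble of Williams to this generality, and show that its maps to the simply-connected and adjoint cells are open immersions. For Richardson varieties the result is new also in the symmetrizable case, where Bao and Ye constructed an upper cluster algebra structure.
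\end{abstract}

\maketitle

\section{Introduction}

Double Bruhat cells supplied some of the first examples of cluster structures. Berenstein, Fomin, and Zelevinsky \cite{BFZ} showed that in a semisimple group the coordinate ring of such a cell is an upper cluster algebra, with an initial seed made of the generalized minors of \cite{FZ99}. Williams \cite{Wil} extended this to symmetrizable Kac-Moody groups. He also showed that the cell and its adjoint form, the latter with the coordinates of \cite{FG}, make up a cluster ensemble whose structure map is given by the twist. The upper cluster algebra was later found to equal the ordinary one, by Goodearl and Yakimov in finite type \cite{GY} and by Shen and Weng in symmetrizable type \cite{SW}. In this article we remove the symmetrizability hypothesis from these statements (see Theorem~\ref{thm:dbc}), and we prove that every open Richardson variety of every Kac-Moody group is a cluster variety (see Theorem~\ref{thm:rich}).

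Without symmetrizability it is not even clear that there is a cluster algebra to speak of. The definition in \cite{FZ02} asks that the exchange matrix remain sign-skew-symmetric after every sequence of mutations. This is automatic for skew-symmetrizable matrices and often fails otherwise. It holds for acyclic matrices by a theorem of Huang and Li \cite{HL}, which solved \cite[Problem 1.28]{BFZ}. We prove it for the matrix of any word in any Kac-Moody type; the acyclic matrices are those attached to a Coxeter element and its inverse. Like Huang and Li, we cover the matrix by an infinite quiver. (Finite foldings in symmetrizable type are studied in \cite{Dem,JO}.) The new ingredient is a general criterion: if one reddening sequence is compatible with the cover, then all mutation sequences are (see Theorem~\ref{thm:unfold}). The reason is that an incompatibility would force one $F$-polynomial to divide another, which their lowest terms rule out.

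Open Richardson varieties of finite type are locally acyclic cluster varieties by \cite{CGGLSS,GLSBS,GLSB}. These proofs pass through braid varieties and use the longest element of the Weyl group. In symmetrizable type Bao and Ye \cite{BY} obtained an upper cluster algebra, and in symmetric type Bi \cite{Bi} related its cluster monomials to simple modules of quiver Hecke algebras. To our knowledge the equality with the ordinary cluster algebra has remained open outside finite type; see \cite[Section 5]{BGL}. Our proof rests on a simple observation. If an open torus differs from a cluster torus by a single divisor, then it is a mutation of that torus (see Lemma~\ref{lem:flip}). This connects all the Deodhar tori of a word without any computation of exchange matrices. We take from \cite{BY} the idea of reaching a general Richardson variety by freezing and deleting cluster variables, and from \cite{SW,CGGLSS} the idea of finding generators of the coordinate ring among the cluster monomials.

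The paper is organized as follows. Section~\ref{sec:groups} collects what we need about Kac-Moody groups. Section~\ref{sec:coords} introduces coordinates on double Bruhat cells and Richardson varieties, and derives the Chamber Ansatz. The main theorems are stated in Section~\ref{sec:main}, and the remainder of Section~\ref{sec:clusters} proves them. All varieties and algebras are over $\BC$.

\section{Kac-Moody Groups and Generalized Minors}\label{sec:groups}

\subsection{Kac-Moody Groups}

Let $C$ be an arbitrary $r\times r$ generalized Cartan matrix and $G$ the associated minimal simply-connected Kac-Moody group \cite{Tits,Kum}. Its Cartan subgroup $H$ has dimension $\wt r=2r-\operatorname{rank}C$. Fix a basis $\om_1,\dots,\om_{\wt r}$ of the character lattice whose dual basis $\al_1^\vee,\dots,\al_{\wt r}^\vee$ begins with the simple coroots. Extend the simple roots to linearly independent characters $\al_1,\dots,\al_{\wt r}$, and put $C_{ij}=\langle\al_j|\al_i^\vee\rangle$ for all $i,j\le\wt r$. The common kernel $Z$ of the $\al_j$ is a finite central subgroup, and we set $G_{\Ad}=G/Z$. The cocharacters of $H/Z$ dual to the $\al_j$ are denoted $\om_j^\vee$. When $C$ is symmetrizable the choices made in \cite{Wil} are of this kind.

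We write $W$ for the Weyl group, $B_\pm=HN_\pm$ for the Borel subgroups, and $\varphi_i:SL_2\to G$ and $x_{\pm i}(t)$ for the simple root subgroups. The elements $\ol{s_i}=\varphi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ satisfy the braid relations and define representatives $\ol w$ of all $w\in W$. Put
\[
N_\pm(w)=N_\pm\cap\ol wN_\mp\ol w^{-1},\qquad N'_\pm(w)=N_\pm\cap\ol wN_\pm\ol w^{-1}.
\]
The following facts do not require symmetrizability; see \cite[Chapters 5--7]{Kum}.
\begin{enumerate}
\item $G$ is the disjoint union of the sets $B_-\ol wB_+$. If $g\in B_-\ol wB_+$ we call $w$ the \emph{position} of $g$ and write $\pos(g)=w$. On $G_0=B_-B_+$ there is a biregular factorization $g=[g]_-[g]_0[g]_+$ with factors in $N_-$, $H$, $N_+$.
\item Multiplication in either order identifies $N_\pm(w)\times N'_\pm(w)$ with $N_\pm$. If $\ell(ww')=\ell(w)+\ell(w')$ then $N'_\pm(ww')\subset N'_\pm(w)$. The groups $N'_\pm(s_i)$ are normalized by $\varphi_i(SL_2)$.
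\item The map $(n,b)\mapsto n\ol wb$ identifies $N_\pm(w)\times B_\pm$ with $B_\pm\ol wB_\pm$.
\end{enumerate}
The double Bruhat cells are $G^{u,v}=B_+\ol uB_+\cap B_-\ol vB_-$, and $G^{u,v}_{\Ad}=G^{u,v}/Z$. There are antiautomorphisms $g\mapsto g^\tr$ and $g\mapsto g^\tau$ which fix $H$ and send $x_{\pm i}(t)$ to $x_{\mp i}(t)$ and $x_{\mp i}(-t)$, respectively.

Most of our computations involve the elements
\[
\si_i(z)=\varphi_i\begin{pmatrix}z&1\\-1&0\end{pmatrix}=x_i(-z)\ol{s_i}^{-1}=\ol{s_i}^{-1}x_{-i}(z).
\]
They are fixed by $\tau$, and for $z\ne0$ we have
\begin{equation}\label{eq:gauss}
\si_i(z)=x_{-i}(-z^{-1})\,z^{\al_i^\vee}\,x_i(z^{-1}).
\end{equation}
By (2), if $h\in H$ and $n\in x_i(q)N'_+(s_i)$ then
\begin{equation}\label{eq:push}
h\si_i(z)\in\si_i(h^{\al_i}z)H,\qquad n\si_i(z)\in\si_i(z-q)N_+ .
\end{equation}
For a word $\bj=(j_1,\dots,j_n)$ in $\{1,\dots,r\}$ let $\si_\bj(z)=\si_{j_1}(z_1)\cdots\si_{j_n}(z_n)$. If $\bj$ is a reduced word for $w$, then $\si_\bj$ is an isomorphism from $\BC^n$ onto
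\[
S_w:=N_+(w)\,\ol{w^{-1}}^{\,-1}=\ol{w^{-1}}^{\,-1}N_-(w^{-1}).
\]

\subsection{Generalized Minors}

For a dominant weight $\lambda$ let $\eta_\lambda$ be a highest weight vector of the irreducible module $L(\lambda)$. If $\pos(g)=w$, then $g\eta_\lambda$ has a nonzero component of weight $w\lambda$, and all its other components have lower weight. For strictly dominant $\lambda$ this property characterizes $w$.

Let $\De^{\om_j}(g)$ be the coefficient of $\eta_{\om_j}$ in $g\eta_{\om_j}$, and let $\De^{\om_j}_{w,w'}(g)=\De^{\om_j}(\ol w^{-1}g\ol{w'})$. For $i\le r$ we form the matrix
\[
\Theta_i(g)=\begin{pmatrix}\De^{\om_i}_{e,e}(g)&\De^{\om_i}_{e,s_i}(g)\\ \De^{\om_i}_{s_i,e}(g)&\De^{\om_i}_{s_i,s_i}(g)\end{pmatrix}.
\]
The last part of the next lemma is the determinantal identity of \cite{FZ99}.

\begin{lemma}\label{lem:minors}
Let $g\in G$ and $1\le i\le r$.
\begin{enumerate}
\item $g\in G_0$ if and only if all $\De^{\om_j}(g)$ are nonzero, and then $\De^{\om_j}(g)=[g]_0^{\om_j}$.
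\item For $j\ne i$, right multiplication by $\varphi_i(SL_2)$ preserves $\De^{\om_j}_{w,e}$, and left multiplication preserves $\De^{\om_j}_{e,w}$.
\item $\Theta_i(\varphi_i(a)g\varphi_i(a'))=a\,\Theta_i(g)\,a'$ for $a,a'\in SL_2$.
\item If $g\in G_0$, then $\det\Theta_i(g)=\prod_{j\ne i}\De^{\om_j}(g)^{-C_{ji}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the description of $g\eta_\lambda$ above. Part (2) holds because $\varphi_i(SL_2)$ fixes $\eta_{\om_j}$ and preserves the sum of the other weight spaces. The vectors $\eta_{\om_i}$ and $\ol{s_i}\eta_{\om_i}$ span a standard $\varphi_i(SL_2)$-module, and the remaining weight spaces form a complementary submodule. This gives (3). The span of these two vectors is also $B_+$-stable, so $\Theta_i(g)=\Theta_i([g]_-)\Theta_i([g]_0)\Theta_i([g]_+)$ on $G_0$. The outer factors are unipotent, and the middle one has determinant $[g]_0^{2\om_i-\al_i}$.
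\end{proof}

\section{Coordinates on Double Bruhat Cells and Richardson Varieties}\label{sec:coords}

\subsection{Double Words}\label{sec:words}

A \emph{double word} is a sequence $\bi=(i_1,\dots,i_m)$ in $\{\pm1,\dots,\pm r\}$. It is a \emph{double reduced word} for $(u,v)$ if its negative letters spell a reduced word for $u$ and its positive letters spell one for $v$. Let $I=\{-\wt r,\dots,-1\}\cup\{1,\dots,m\}$, put $i_k=k$ for $k<0$, and call $|i_k|$ the \emph{color} of $k$. We write $k^-$ and $k^+$ for the previous and next index of the same color, with $k^+=m+1$ if there is no next one. An index is \emph{frozen} if $k<0$ or $k^+>m$. Let $\ep_k$ be the sign of $i_k$ for $1\le k\le m$, and let $\ep_k=0$ otherwise.

For $(h,z)\in H\times\BC^m$ define
\[
g_0=h,\qquad g_k=\begin{cases}g_{k-1}\,\si_{i_k}(z_k)&\text{if }\ep_k=1,\\ \si_{|i_k|}(z_k)\,g_{k-1}&\text{if }\ep_k=-1.\end{cases}
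\]
Thus $g_k=U_khV_k$, where $U_k$ and $V_k$ collect the factors on the left and on the right. Put
\[
Y_\bi=\{(h,z):g_m\in G_0\},\qquad A_{-j}=h^{\om_j},\qquad A_k=\De^{\om_{|i_k|}}(g_k)\quad(k>0).
\]
By Lemma~\ref{lem:minors}(2) we have $\De^{\om_{|i_k|}}(g_l)=A_k$ whenever $k\le l<k^+$. Once a color $i$ is fixed, we abbreviate
\[
\Pi_l=\prod_{j\ne i}\De^{\om_j}(g_l)^{-C_{ji}},
\]
with $\Pi_l=\Pi_0$ for $l<0$ and $\Pi_{m+1}=\Pi_m$. This is a Laurent monomial in the $A_k$.

We use the matrices $B=(b_{kl})$ and $M=(M_{kl})$ of \cite{Wil}. With $[\,\cdot\,]$ denoting the truth value of a condition, they are
\begin{gather*}
b_{kl}=\tfrac12C_{|i_l|,|i_k|}\,\beta_{kl},\qquad M_{kl}=\tfrac12C_{|i_l|,|i_k|}\bigl([k,l<0]+[k^+,l^+>m]\bigr),\\
\beta_{kl}=\ep_k[l<k\le l^+]-\ep_l[k<l\le k^+]+\ep_{l^+}[k<l^+<k^+]-\ep_{k^+}[l<k^+<l^+].
\end{gather*}
The matrix $\beta$ is skew-symmetric. It is convenient to record row $k$ of $B$ as the formal monomial $y_k=\prod_lA_l^{b_{kl}}$. Taking $i=|i_k|$, we have
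\begin{align}
y_k&=\Bigl(\frac{A_{k^-}}{\sqrt{\Pi_k}}\Bigr)^{\ep_k}\Bigl(\frac{\sqrt{\Pi_{k^+}}}{A_{k^+}}\Bigr)^{\ep_{k^+}}\prod_{k<l<k^+}\Bigl(\frac{\Pi_l}{\Pi_{l-1}}\Bigr)^{\ep_l/2}\label{eq:row}\\
&=\frac{A_{k^-}^{\ep_k}}{\Pi_k^{(1+\ep_k)/2}}\cdot\frac{\Pi_{k^+}^{(1+\ep_{k^+})/2}}{A_{k^+}^{\ep_{k^+}}}\cdot\prod_{\substack{k<l<k^+\\ \ep_l=-1}}\frac{\Pi_{l-1}}{\Pi_l}.\label{eq:row2}
\end{align}
The second form shows that the unfrozen rows are integral. More precisely, $\beta_{kl}$ is even if $k$ is unfrozen and $l$ has a different color.

\subsection{The Twist and the Chamber Ansatz}

Now let $\bi$ be a double reduced word for $(u,v)$. Let $u_{\le k}$ be the product of the reflections of the negative letters in positions at most $k$. Let $v_{>k}$ be the inverse of the product for the positive letters in positions greater than $k$. The \emph{twist} is the map
\[
\zeta(x)=\Bigl([\ol u^{-1}x]_-^{-1}\,\ol u^{-1}\,[x\ol{v^{-1}}]_-\,[x\ol{v^{-1}}]_0\Bigr)^{\tr},
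\]
written $\iota\circ\zeta^{u,v}$ in \cite{Wil}. The next two propositions are due to Fomin and Zelevinsky \cite{FZ99} and Williams \cite{Wil} when $C$ is symmetrizable. We give proofs valid in general.

\begin{prop}\label{prop:cell}
There is an isomorphism $G^{u,v}\cong Y_\bi$ under which $A_k=\De^{\om_{|i_k|}}_{u_{\le k},v_{>k}}$. The twist is an automorphism of $G^{u,v}$ which commutes with $Z$, and
\[
\zeta(x)^\tr=[g_m]_-^{-1}U_mh.
\]
\end{prop}

\begin{proof}
The coordinates $z$ amount to a pair $U=U_m\in S_{u^{-1}}$ and $V=V_m\in S_v$. An element $x\in B_-\ol vB_-$ is uniquely $nhV$ with $n\in N_-$, $h\in H$, and $V\in S_v$. Moreover $\ol u^{-1}n$ is uniquely $n'U$ with $n'\in N'_-(u^{-1})$ and $U\in S_{u^{-1}}$. Then $\ol u^{-1}x=n'g_m$. We have $x\in B_+\ol uB_+$ exactly when $\ol u^{-1}x\in N_-(u^{-1})B_+$. This says that $g_m\in G_0$ and $n'[g_m]_-\in N_-(u^{-1})$, and the second condition determines $n'$. Hence $x\mapsto(U,h,V)$ is an isomorphism onto $Y_\bi$.

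Write $u=u_{\le k}u'$. Then $U\in\ol{u'}^{-1}N_-U_k$ and $\ol{u'}n'\ol{u'}^{-1}\in N_-$, while $V\ol{v_{>k}}\in V_kN_+$. So $\ol{u_{\le k}}^{-1}x\ol{v_{>k}}\in N_-g_kN_+$, which identifies the minors.

Since $[x\ol{v^{-1}}]_-=n$, $[x\ol{v^{-1}}]_0=h$, and $[\ol u^{-1}x]_-=n'[g_m]_-$, we get
\[
\zeta(x)^\tr=[g_m]_-^{-1}Uh=[g_m]_0[g_m]_+V^{-1}.
\]
This lies in $B_-u^{-1}B_-\cap B_+v^{-1}B_+=(G^{u,v})^\tr$. Conversely, an element of this intersection is uniquely $n^{-1}Uh=bV^{-1}$ with $n\in N_-$, $b\in B_+$, $U\in S_{u^{-1}}$, $h\in H$, and $V\in S_v$. Then $UhV=nb\in G_0$, so we have inverted $\zeta$. Finally, $Z$ acts on both $x$ and $\zeta(x)$ by translating $h$.
\end{proof}

Let $p_G:G^{u,v}\to G^{u,v}_{\Ad}$ be the twist followed by the quotient map. The coweight parametrization of \cite{FG} is
\[
x_\bi:(\BC^*)^I\to G_{\Ad},\qquad X\mapsto\prod_{j=1}^{\wt r}X_{-j}^{\om_j^\vee}\cdot x_{i_1}(1)X_1^{\om^\vee_{|i_1|}}\cdots x_{i_m}(1)X_m^{\om^\vee_{|i_m|}}.
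\]

\begin{prop}\label{prop:ansatz}
The matrix $\wt B=B+M$ is integral. Where all the $A_l$ are nonzero we have $p_G=x_\bi(X)$, with $X_k=\prod_lA_l^{\wt B_{kl}}$. The functions $X_k$ are $Z$-invariant.
\end{prop}

\begin{proof}
On this locus every $g_k$ lies in $G_0$. Put $t_k=[g_k]_-^{-1}U_kh$, so that $t_0=h$ and $t_m=\zeta(x)^\tr$. For $k>0$ of color $i$ let
\[
\xi_k=A_k/A_{k^-},\qquad\rho_k=[g_{k-1}]_0^{-\al_i}/\xi_k=\Pi_k/(A_{k^-}A_k).
\]
If $\ep_k=1$, then \eqref{eq:push} gives $[g_{k-1}]_+\si_i(z_k)\in\si_i(\xi)N_+$ for some $\xi$. Comparing minors shows $\xi=\xi_k$, and \eqref{eq:gauss} gives $t_kt_{k-1}^{-1}=x_{-i}(\rho_k)$. If $\ep_k=-1$, then likewise $\si_i(z_k)[g_{k-1}]_-\in N_-\si_i(\xi_k)$, and $t_kt_{k-1}^{-1}=\xi_k^{\al_i^\vee}x_i(\xi_k^{-1})$. Transposing, $\zeta(x)$ is $h$ followed by one factor for each $k$. In $G_{\Ad}$ this factor is, in the two cases,
\[
\rho_k^{\om_i^\vee}x_i(1)\rho_k^{-\om_i^\vee}\qquad\text{or}\qquad\xi_k^{\om_i^\vee}x_{-i}(1)\xi_k^{\om_i^\vee}\prod_{j\ne i}\xi_k^{C_{ij}\om_j^\vee}.
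\]
The coweight $\om_j^\vee$ commutes with $x_{\pm i}$ for $j\ne i$. Collecting terms, we find $p_G=x_\bi(X)$, where for $k$ of color $i$
\[
X_k=\lambda_k\lambda'_{k^+}\prod_{\substack{k<l<k^+\\ \ep_l=-1}}\xi_l^{C_{|i_l|,i}}.
\]
Here $\lambda_k$ is $h^{\al_i}$, $\rho_k^{-1}$, or $\xi_k$ according as $\ep_k$ is $0$, $1$, or $-1$. Similarly $\lambda'_{k^+}$ is $1$, $\rho_{k^+}$, or $\xi_{k^+}$ according to $\ep_{k^+}$. This is a $Z$-invariant Laurent monomial.

The last product equals the last product in \eqref{eq:row2}. Row $k$ of $M$ contributes $(A_k^{C_{ii}}/\Pi_0)^{1/2}$ if $k<0$, and $(A_k^{C_{ii}}/\Pi_m)^{1/2}$ if $k^+>m$. These turn the first two factors of \eqref{eq:row2} into $\lambda_kA_k^{-C_{ii}/2}$ and $\lambda'_{k^+}A_k^{C_{ii}/2}$ in every case. So the exponents of $X_k$ are the entries of $B+M$.
\end{proof}

\subsection{Richardson Varieties}

For $w\in W$ and an arbitrary word $\bj=(j_1,\dots,j_n)$ let
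\[
R_{w,\bj}=\{z\in\BC^n:\pos(\si_\bj(z))=w\}.
\]
If $\bj$ is a reduced word for $v$, the map $z\mapsto\si_\bj(z)B_+$ identifies this with the open Richardson variety $(B_+\ol vB_+\cap B_-\ol wB_+)/B_+$. General words give the open Richardson varieties in twisted products of flag varieties considered in \cite{BY}, which include the braid varieties of finite type. For an interval $J\subset[1,n]$ we write $\bj_J$ for the corresponding subword, $\bj\setminus J$ for its complement, and $\si_J(z)$ for the corresponding subproduct.

\begin{lemma}\label{lem:step}
Let $\pos(g)=w$. If $s_iw<w$, then $\si_i(z)g$ has position $s_iw$ for all $z$. If $s_iw>w$, then it has position $s_iw$ for one value $z=p(g)$ and position $w$ for all other values. In this case $p(\si_\bj(z))$ is a regular function on $R_{w,\bj}$. The analogous statements hold for $g\si_i(z)$.
\end{lemma}

\begin{proof}
Write $g\in N'_-(s_i)x_{-i}(-p)\ol wB_+$, so that $\si_i(z)g\in N_-\si_i(z-p)\ol wB_+$. If $s_iw<w$, then $\ol w^{-1}x_{-i}(t)\ol w\in N_+$, and the position is $s_iw$. If $s_iw>w$, then $\ol w^{-1}x_i(t)\ol w\in N_+$, and we apply \eqref{eq:gauss} when $z\ne p$. For $\lambda$ strictly dominant, the components of $g\eta_\lambda$ of weights $w\lambda$ and $w\lambda-\al_i$ are $c\,\ol w\eta_\lambda$ and $-cp\,f_i\ol w\eta_\lambda$. Here $c\ne0$, and the Chevalley generator $f_i$ does not kill $\ol w\eta_\lambda$ when $s_iw>w$. So $p$ is regular. The right-hand version follows by applying $\tau$.
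\end{proof}

The next lemma is a form of the opening of crossings in \cite{CGGS}; compare also the splicing maps of \cite{GKSS}.

\begin{lemma}\label{lem:cut}
Let $J=\{k\}$ and $f_J=z_k$, or let $J=\{k,k+1\}$ with $j_k=j_{k+1}$ and $f_J=z_kz_{k+1}-1$. There is an isomorphism
\[
\{z\in R_{w,\bj}:f_J\ne0\}\cong R_{e,\bj_J}\times R_{w,\bj\setminus J},\qquad z\mapsto(z_J,z'),
\]
such that $\pos\si_K(z)=\pos\si_{K\setminus J}(z')$ for every interval $K\supset J$.
\end{lemma}

\begin{proof}
The condition $f_J\ne0$ says that $\si_J(z)\in G_0$. Write $\si_J(z)=b_-b_+$ inside $\varphi_{j_k}(SL_2)$, with $b_\pm\in B_\pm$ depending regularly on $z_J$. Move $b_+$ to the right through the later factors using \eqref{eq:push}, and move $b_-$ to the left using the image of \eqref{eq:push} under $\tau$. Each step applies an invertible affine transformation to one coordinate. Its coefficients are ratios of minors, and are regular in $z_J$ and the coordinates already passed. The resulting change of variables satisfies $\si_K(z)\in B_-\si_{K\setminus J}(z')B_+$ for all $K\supset J$.
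\end{proof}

Suppose $s_iw<w$, and let $i\bj$ be $\bj$ with the letter $i$ placed in front, in position $0$. The two lemmas give
\begin{equation}\label{eq:ind}
\BC^*\times R_{w,\bj}\ \cong\ \{z_0\ne0\}\ \subset\ R_{w,i\bj}\ \cong\ R_{s_iw,\bj}.
\end{equation}
The last isomorphism forgets $z_0$, which equals $p(\si_\bj(z))$.

\begin{prop}\label{prop:smooth}
If $R_{w,\bj}$ is nonempty, it is a smooth irreducible affine variety of dimension $n-\ell(w)$. Its coordinate ring is a unique factorization domain generated by the $z_k$ and by units.
\end{prop}

\begin{proof}
The description of $g\eta_\lambda$ shows that $R_{w,\bj}$ is closed in a principal open subset of $\BC^n$, and equal to this subset when $w=e$. This proves that it is affine and gives the generators. The other properties follow from \eqref{eq:ind} by induction on $\ell(w)$.
\end{proof}

\subsection{Chains and Deodhar Tori}

Assume $R_{w,\bj}\ne\emptyset$. For each interval $J$, the element $\si_J(z)$ has a constant position $w_J$ on a dense open subset of $R_{w,\bj}$. A \emph{chain} $\CJ$ is a sequence of intervals $J_1\subset\dots\subset J_n$ with $|J_k|=k$. We put
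\[
T_\CJ=\{z\in R_{w,\bj}:\pos\si_{J_k}(z)=w_{J_k}\text{ for all }k\}.
\]
These are the tori of Deodhar \cite{Deo}, in the two-sided form used in \cite{GLSB}. An \emph{open torus} in a variety means an open subset isomorphic to an algebraic torus. We say that an open torus $T'$ is \emph{adjacent} to an open torus $T$ if $T'\setminus T$ is empty or irreducible.

\begin{prop}\label{prop:tori}
Each $T_\CJ$ is an open torus. If two chains differ in a single interval, their tori are adjacent. Any two chains are connected by a sequence of such changes.
\end{prop}

\begin{proof}
Divide $R_{w,\bj}$ into locally closed strata by prescribing the positions of all the $\si_{J_k}$. By Lemma~\ref{lem:step}, at each step the length of the position rises, stays the same, or falls. The new coordinate is then respectively equal to a regular function of the earlier ones, different from such a function, or free. So a nonempty stratum with $a$ falls is isomorphic to $\BC^a\times(\BC^*)^{n-\ell(w)-2a}$. The dense stratum $T_\CJ$ is open and has dimension $n-\ell(w)$, so it has $a=0$.

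Suppose $\CJ$ and $\CJ'$ differ only in their $k$th intervals. Given the position of $\si_{J_{k-1}}$, there are at most two possible positions of $\si_{J_k}$. Hence $T_{\CJ'}\setminus T_\CJ$ is an open subset of a single stratum for $\CJ$, and so is empty or irreducible.

Finally, a chain is determined by recording, for $k=2,\dots,n$, on which side $J_k$ extends $J_{k-1}$. Changing $J_1$ changes the first entry of this record, and changing a later interval exchanges two consecutive unequal entries. These moves connect all records.
\end{proof}

A double word $\bi$ determines a word $\bj$, consisting of its negative letters in reverse order followed by its positive letters. It also determines a chain $\CJ$, with $g_k=\si_{J_k}$ when $h=1$. Moving $h$ to the right by \eqref{eq:push} gives an isomorphism
\begin{equation}\label{eq:product}
Y_\bi\cong H\times R_{e,\bj},
\end{equation}
which takes the locus where all $A_k$ are nonzero to $H\times T_\CJ$.

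\section{Cluster Algebras and Richardson Varieties}\label{sec:clusters}

\subsection{Seeds and Cluster Tori}

A \emph{seed} $\Si$ consists of an index set $I$ with a subset $I_\uf$ of unfrozen indices, algebraically independent variables $A_l$ for $l\in I$, and an integer matrix $B=(b_{kl})$ with $k\in I_\uf$ and $l\in I$. Its \emph{principal part} is the $I_\uf\times I_\uf$ submatrix. We set $y_k=\prod_lA_l^{b_{kl}}$ and $[a]_+=\max(a,0)$. If $b_{kk}=0$, the mutation $\mu_k\Si$ replaces $A_k$ by $A'_k$, where
\[
A_kA'_k=P_k:=\prod_lA_l^{[b_{kl}]_+}+\prod_lA_l^{[-b_{kl}]_+}.
\]
It negates row and column $k$ of $B$, and replaces every other entry $b_{jl}$ by
\[
b_{jl}+[b_{jk}]_+b_{kl}+b_{jk}[-b_{kl}]_+ .
\]
This is a composition of invertible integral row and column operations. Substituting the exchange relation gives
\begin{equation}\label{eq:ymut}
y'_k=y_k^{-1},\qquad y'_j=y_j\,y_k^{[b_{jk}]_+}(1+y_k)^{-b_{jk}}\quad(j\ne k).
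\end{equation}

The seed is \emph{sign-skew-symmetric} if for all $j,k\in I_\uf$ either $b_{jk}b_{kj}<0$ or $b_{jk}=b_{kj}=0$. It is \emph{totally mutable} if this remains true after every sequence of mutations, a condition on the principal part alone. In that case the cluster algebra $\CA(\Si)$ is generated by the variables of all seeds mutation equivalent to $\Si$, together with the inverses of the frozen variables. The upper cluster algebra $\ol\CA(\Si)$ is the intersection of the Laurent polynomial rings of these seeds.

\begin{defn}\label{def:on}
Let $Y$ be a smooth irreducible affine variety such that $\BC[Y]$ is a unique factorization domain. A seed $\Si$ is a \emph{seed on $Y$} if the following hold.
\begin{enumerate}
\item[(S1)] The frozen variables are units of $\BC[Y]$, the unfrozen ones are pairwise nonassociate primes, and together they identify $T_\Si=\{\prod_lA_l\ne0\}$ with $(\BC^*)^I$.
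\item[(S2)] The rows of $B$ are part of a basis of $\BZ^I$, and $y_k=-1$ at the generic point of the divisor $D_k=\{A_k=0\}$ for each $k\in I_\uf$.
\item[(S3)] The form $\Omega=\bigwedge_ldA_l/A_l$ extends to a nowhere vanishing form on $Y$.
\end{enumerate}
\end{defn}

Sign-skew-symmetry is not part of this definition, but (S2) does force $b_{kk}=0$. The next lemma is a variant of results in \cite{BFZ,GHK}. We need its first two parts without any assumption on signs.

\begin{lemma}\label{lem:mut}
Let $\Si$ be a seed on $Y$ and $k\in I_\uf$. Let $K=\BC[A_l^{\pm1}:l\ne k]$, and let $Y_k\subset Y$ be the locus where $A_l\ne0$ for all $l\ne k$.
\begin{enumerate}
\item $\BC[Y_k]=K[A_k,A'_k]$, and $\mu_k\Si$ satisfies \textup{(S1)}.
\item The complement of $T_\Si\cup\bigcup_kT_{\mu_k\Si}$ has codimension at least two.
\item If $\Si$ is sign-skew-symmetric, then $\mu_k\Si$ is a seed on $Y$.
\end{enumerate}
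In particular, if $\Si$ is totally mutable then $\CA(\Si)\subset\BC[Y]=\ol\CA(\Si)$.
\end{lemma}

\begin{proof}
By (S2), $A'_k$ is regular on $Y$, and $K=K_0[y_k^{\pm1}]$ for a Laurent polynomial ring $K_0$. With $a=A_k$ and $a'=(1+y_k)/A_k$ we have
\[
K[A_k,A'_k]=K_0[a,a',(aa'-1)^{-1}].
\]
The spectrum $Y'$ of this ring is smooth. On it $\Omega$ is, up to sign, the invariant form of $\Spec K_0$ times $da\wedge da'/(aa'-1)$, so it vanishes nowhere. By (S3) the birational map $Y_k\to Y'$ is \'etale, hence an open immersion. Its image is affine, contains $\{a\ne0\}$, and meets the irreducible divisor $\{a=0\}$. So it is all of $Y'$.

Consequently $A'_k$ is prime in $\BC[Y_k]$, and its nonvanishing locus in $Y_k$ is a torus which meets $D_k$. This gives (2). For (S1) it remains to see that $P_k$ does not vanish on $D_j$ for $j\ne k$. If $b_{kj}\ne0$, exactly one of its two monomials vanishes there. If $b_{kj}=0$, we use the above description of $Y_j$. It shows that the variables other than $A_j$ map $D_j\cap Y_j$ onto the hypersurface $y_j=-1$ in a torus, and $y_k$ is not constant on that hypersurface.

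For (3), mutation preserves $\Omega$ up to sign and preserves the first half of (S2). Also $y'_k=-1$ on $\{A'_k=0\}$. Let $j\ne k$. If $b_{jk}<0$, then $b_{kj}>0$, so $y_k$ vanishes on $D_j$. If $b_{jk}>0$, then $y_k^{-1}$ vanishes on $D_j$. In these cases, and trivially when $b_{jk}=0$, formula \eqref{eq:ymut} gives $y'_j=y_j=-1$ on $D_j$.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $\Si$ be a seed on $Y$. The open tori adjacent to $T_\Si$ are exactly $T_\Si$ and the $T_{\mu_k\Si}$ for $k\in I_\uf$.
\end{lemma}

\begin{proof}
These tori are adjacent to $T_\Si$ by Lemma~\ref{lem:mut}. Conversely, let $T'$ be adjacent to $T_\Si$. Deleting a prime divisor from a factorial affine variety raises the rank of its group of units modulo constants by one. In particular, one open torus cannot properly contain another. So we may assume that $T'$ meets some $D_k$. By adjacency it meets no other $D_j$, and hence $T'\subset Y_k$.

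The units of $\BC[Y_k]$ are those of $K$. Comparing ranks, $T'$ is the locus $\{f\ne0\}$ for a single prime $f\in\BC[Y_k]$. The ring $\BC[T']$ is spanned by its units, so $\BC[T']=K[f^{\pm1}]$. It contains $A_k$ and $A'_k$, whose product $P_k$ lies in $K$. Therefore $A_k=cf^d$ and $A'_k=c'f^{-d}$ with $c,c'\in K$ and $cc'=P_k$. But $P_k$ is irreducible in $K$ by (S2), so $c$ or $c'$ is a unit. Thus $T'$ is contained in $T_\Si$ or $T_{\mu_k\Si}$, and so equals it.
\end{proof}

If $\Si$ is a totally mutable seed on $Y$, its \emph{cluster tori} are the tori $T_{\Si'}$ of the seeds $\Si'$ mutation equivalent to it.

\begin{cor}\label{cor:tori}
The cluster tori of a totally mutable seed $\Si$ on $Y$ are the open tori which can be reached from $T_\Si$ by passing repeatedly to adjacent ones. In particular they depend only on $T_\Si$. Two seeds on $Y$ with the same torus have the same principal part, up to relabeling and the signs of the rows.
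\end{cor}

\begin{proof}
Only the last statement remains to be proved. The torus determines the divisors $D_k$. By the description of $Y_k$, a unit on $T_\Si$ which is constant and nonzero on $D_k$ is a scalar multiple of a power of $y_k$. So $y_k$ is determined up to inversion, and $b_{kl}$ is its order of vanishing along $D_l$.
\end{proof}

Seeds on $Y$ and $Y'$ combine to give a seed on $Y\times Y'$, whose cluster tori are the products of cluster tori. We need two more operations. Both replace the principal part by a principal submatrix, so both preserve total mutability.

\begin{lemma}\label{lem:freeze}
\begin{enumerate}
\item Let $\Si$ be a seed on $Y$, and suppose $f\in\BC[Y]$ vanishes nowhere on $T_\Si$. Then $f$ is a unit times a monomial in the unfrozen variables. Freezing the variables which divide $f$ gives a seed on $\{f\ne0\}$.
\item Let $\Si$ be a seed on $Y\times\BC^*$ with $T_\Si=T\times\BC^*$. Then $T$ is the torus of a seed on $Y$ with the same principal part.
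\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from Definition~\ref{def:on}. In (2), the coordinate $t$ on $\BC^*$ is a unit and is not a proper power. After rescaling $t$ and making a monomial change of frozen variables, we may assume that it is a frozen variable. Each other variable is a unit on $T\times\BC^*$, so after multiplying it by a power of $t$ we may assume that it is a function on $Y$. We keep the same functions $y_k$, so these changes affect only the frozen columns of $B$. Now $D_k$ is a product with $\BC^*$, and $y_k=-1$ on it. Thus $y_k$ does not involve $t$, and we may delete $t$ from the seed.
\end{proof}

Following Muller \cite{Mul13}, a totally mutable seed on $Y$ is \emph{locally acyclic} if every point of $Y$ has the following property. In some mutation equivalent seed, the variables vanishing at that point span no oriented cycle in the graph with edges $j\to k$ for $b_{jk}>0$. Freezing the other variables then gives an acyclic seed on a neighborhood of the point. By \cite[Theorem 1.18]{BFZ} its cluster algebra is the coordinate ring of that neighborhood, so it is a cluster localization in Muller's sense.

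\subsection{Seeds Associated with Double Words}\label{sec:main}

For a double word $\bi$, let $\Si_\bi$ be the seed formed by the functions $A_k$ and the unfrozen rows of the matrix $B$ of Section~\ref{sec:words}. Let $\Si^\circ_\bi$ be obtained from it by setting $h=1$ and deleting the negative indices.

\begin{prop}\label{prop:seed}
$\Si_\bi$ is a seed on $Y_\bi$, and $\Si^\circ_\bi$ is a seed on the slice $\{h=1\}=R_{e,\bj}$.
\end{prop}

\begin{proof}
The same argument applies in both cases. Fix a color $i\le r$, and write $p_l=\De^{\om_i}_{e,s_i}(g_l)$ and $q_l=\De^{\om_i}_{s_i,e}(g_l)$. For $k>0$ of color $i$, Lemma~\ref{lem:minors}(3) gives
\begin{equation}\label{eq:rec}
\begin{aligned}
A_k&=z_kA_{k^-}-p_{k-1},&p_k&=A_{k^-}&&\text{if }\ep_k=1,\\
A_k&=z_kA_{k^-}+q_{k-1},&q_k&=-A_{k^-}&&\text{if }\ep_k=-1.
\end{aligned}
\end{equation}
So $A_k$ is linear in $z_k$ with leading coefficient $A_{k^-}$, and involves no later coordinate. It follows that the $A_k$ are coordinates on the torus where none of them vanishes. It also follows that $\Omega$ is the standard volume form in $(h,z)$ times $\pm\prod_{k>0}A_{k^-}/A_k$. This product telescopes to a unit on $Y_\bi$, which proves (S3).

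Each $g_l$ lies generically in $G_0$, so Lemma~\ref{lem:minors}(4) holds for it identically. In particular
\begin{equation}\label{eq:pq}
p_lq_l\equiv-\Pi_l\pmod{A_k}\qquad(k\le l<k^+).
\end{equation}
We show by induction that the $A_k$ with $k>0$ are nonassociate primes in $\BC[H][z]$. If $k^-<0$, the leading coefficient of $A_k$ is a unit. Otherwise $A_{k^-}$ is a prime not dividing $\Pi_{k-1}$, so by \eqref{eq:pq} it divides neither $p_{k-1}$ nor $q_{k-1}$. Thus $A_k$ is prime in both cases. Since $Y_\bi$ is obtained by inverting the frozen variables, (S1) follows.

The last nonzero entry in an unfrozen row $k$ is $\pm1$ in column $k^+$, which gives the first half of (S2). Now restrict to $D_k$. For $k<l<k^+$, Lemma~\ref{lem:minors}(2) gives $q_l=q_{l-1}$ if $\ep_l=1$, and $p_l=p_{l-1}$ if $\ep_l=-1$. By \eqref{eq:pq}, the last product in \eqref{eq:row2} therefore equals $q_k/q_{k^+-1}$. By \eqref{eq:rec} and \eqref{eq:pq}, the first two factors equal $-1/q_k$ and $q_{k^+-1}$. Hence $y_k=-1$.
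\end{proof}

Suppose $\Si_\bi$ is totally mutable. The space $\CA_{|\Si_\bi|}$ is glued from one torus for each seed in the mutation class. As in \cite{GHK}, tori are glued along the largest open subsets on which the cluster transformations are isomorphisms. To define $\CX_{|\Si_\bi|}$, we retain the frozen rows of $B$ and mutate them by the same rule. We then glue tori with coordinates $X_j$, $j\in I$, by the formulas \eqref{eq:ymut} with $X$ in place of $y$. Since $M$ is supported on pairs of frozen indices, adding $M$ commutes with mutation. The monomial maps with exponent matrices $B+M$ therefore define a map $p_M:\CA_{|\Si_\bi|}\to\CX_{|\Si_\bi|}$, at least rationally. We can now state our results.

\begin{thm}\label{thm:dbc}
Let $G$ be the Kac-Moody group of an arbitrary generalized Cartan matrix, and let $\bi$ be a double reduced word for $(u,v)$.
\begin{enumerate}
\item The seed $\Si_\bi$, whose variables are the minors $\De^{\om_{|i_k|}}_{u_{\le k},v_{>k}}$, is totally mutable.
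\item We have $\BC[G^{u,v}]=\CA(\Si_\bi)=\ol\CA(\Si_\bi)$. This cluster structure is locally acyclic, and its set of cluster tori does not depend on $\bi$.
\item The generalized minors and the coweight parametrization extend to open immersions $a$ and $x$, whose images have complements of codimension at least two. The map $p_M$ is regular, and the following diagram commutes:
\[
\begin{tikzcd}
\CA_{|\Si_\bi|}\arrow[hook]{r}{a}\arrow{d}[swap]{p_M}&G^{u,v}\arrow{d}{p_G}\\
\CX_{|\Si_\bi|}\arrow[hook]{r}{x}&G^{u,v}_{\Ad}.
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:rich}
Let $G$ be the Kac-Moody group of an arbitrary generalized Cartan matrix. Every nonempty $R_{w,\bj}$ carries a totally mutable, locally acyclic seed $\Si$ such that
\[
\BC[R_{w,\bj}]=\CA(\Si)=\ol\CA(\Si).
\]
Its cluster tori include all the $T_\CJ$, and are unchanged by braid moves in $\bj$. In particular, every open Richardson variety of $G$ is a locally acyclic cluster variety, with cluster tori independent of the choice of reduced word.
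\end{thm}

Total mutability is established in Section~\ref{sec:unfold}. Theorem~\ref{thm:rich} is proved as Propositions~\ref{prop:AU}, \ref{prop:braid}, and \ref{prop:local}, and Section~\ref{sec:ensemble} completes the proof of Theorem~\ref{thm:dbc}.

\begin{example}\label{ex:coxeter}
Let $\bi=(-1,\dots,-r,r,\dots,1)$, a double reduced word for a Coxeter element and its inverse. The unfrozen indices are $1,\dots,r$. By \eqref{eq:row2}, the principal part has entries $b_{kl}=-C_{lk}$ for $l<k$ and $b_{kl}=C_{lk}$ for $l>k$. Up to relabeling, every acyclic sign-skew-symmetric matrix arises in this way. So Theorem~\ref{thm:dbc}(1) contains the total mutability theorem of \cite{HL}.
\end{example}

\begin{remark}
For symmetrizable $C$, the map $x$ is the one constructed in \cite{Wil}. It is shown there to be Poisson, and its injectivity is left undecided. The Poisson statement is the one part of Williams's theorem which needs symmetrizability. Indeed, the bracket is defined by skew-symmetrizing $B$, and in Example~\ref{ex:coxeter} this is possible only if $C$ is symmetrizable. We also note that our proof of Theorem~\ref{thm:rich} does not use \cite{BY}, and we do not compare our seed with the one constructed there.
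\end{remark}

\subsection{Unfoldings and Total Mutability}\label{sec:unfold}

We first prove a general criterion, and then verify it for double words.

\begin{defn}
A \emph{cover} of a seed $\Si$ consists of a surjection $\pi:\wh I\to I_\uf$ and a skew-symmetric integer matrix $\wh B=(\wh b_{pq})$ indexed by $\wh I$. The set $\wh I$ may be infinite, but each row must have finitely many nonzero entries. We require that:
\begin{enumerate}
\item $\wh b_{pq}=0$ whenever $\pi(p)=\pi(q)$;
\item $\sum_{q\in\pi^{-1}(l)}\wh b_{pq}=b_{\pi(p),l}$ for all $p\in\wh I$ and $l\in I_\uf$;
\item the permutations of $\wh I$ preserving $\wh B$ and $\pi$ act transitively on each fiber.
\end{enumerate}
The cover is \emph{coherent} if no sum in (2) has two terms of opposite signs.
\end{defn}

We extend a cover to a seed $\wh\Si$. It has new unfrozen variables $\wh A_p$ and the same frozen variables as $\Si$, with $\wh b_{pl}=b_{\pi(p),l}$ for frozen $l$. The substitution $\wh A_p\mapsto A_{\pi(p)}$ is denoted $\pi_*$. It is defined on all subtraction-free expressions, and it sends $\wh y_p$ to $y_{\pi(p)}$.

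By (1), the mutations at the vertices of $\pi^{-1}(k)$ commute. As the rows are finite, we can perform them all at once, and we call the result $\wh\mu_k$. For $p\in\pi^{-1}(k)$ the exchange relation gives
\begin{equation}\label{eq:defect}
\pi_*\wh A'_p=A'_k\prod_{l\in I_\uf}A_l^{c_l},\qquad c_l=\min\Bigl(\sum_{q\in\pi^{-1}(l)}[\wh b_{pq}]_+,\ \sum_{q\in\pi^{-1}(l)}[-\wh b_{pq}]_+\Bigr).
\end{equation}
By (3) the $c_l$ do not depend on $p$. The cover is coherent exactly when they vanish for every $k$.

\begin{lemma}\label{lem:coherent}
If $\Si$ has a coherent cover $\wh B$, then $\Si$ is sign-skew-symmetric. Moreover $\wh\mu_k\wh B$ is a cover of $\mu_k\Si$, and the seed extending it is $\wh\mu_k\wh\Si$, compatibly with $\pi_*$.
\end{lemma}

\begin{proof}
If $b_{jk}\ne0$, then some $\wh b_{qp}$ with $\pi(q)=j$ and $\pi(p)=k$ has the same sign. So $\wh b_{pq}$ has the opposite sign, and by coherence so does $b_{kj}$. For $q,q'\notin\pi^{-1}(k)$, the mutated entry is
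\[
\wh b_{qq'}+\sum_{p\in\pi^{-1}(k)}\bigl([\wh b_{qp}]_+[\wh b_{pq'}]_+-[-\wh b_{qp}]_+[-\wh b_{pq'}]_+\bigr).
\]
Coherence makes this zero when $\pi(q)=\pi(q')$. It also allows us to sum the positive and negative parts over fibers separately. This gives (2) and the frozen columns. Condition (3) is preserved, and \eqref{eq:defect} handles the variables.
\end{proof}

We will use the following published results on a finite skew-symmetric seed. They are stated in our row convention.
\begin{enumerate}
\item[(F1)] Each cluster variable has the form $m\prod_pA_p^{\bg_p}\cdot F(y)$, where $m$ is a Laurent monomial in the frozen variables. The vector $\bg\in\BZ^{I_\uf}$ and the polynomial $F$ depend only on the principal part and the mutation sequence \cite[Corollary 6.3]{FZ07}.
\item[(F2)] $F$ is the generating function for the Euler characteristics of the Grassmannians of subrepresentations of a nilpotent quiver representation, whose socle has dimension vector $([-\bg_p]_+)_p$ \cite[Sections 5 and 9]{DWZ}. Hence $F(0)=1$. If $\bg=-\bbe_p$ is minus a basis vector, then $F=1+y_pF'$ with $F'(0)=1$.
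\item[(F3)] If the initial seed is mutated at $p$, then $\bg_p$ is negated, and $\bg_q$ for $q\ne p$ becomes $\bg_q+[b_{pq}]_+\bg_p-b_{pq}\min(\bg_p,0)$ \cite[Theorem 1.7]{DWZ}.
\item[(F4)] The vectors $\bg^{(q)}$ of a seed with matrix $B^*$ form a basis. The dual basis consists of its $c$-vectors, each of which has entries of a single sign. If $\varepsilon$ is the sign of the $p$th one, then mutation at $p$ replaces $\bg^{(p)}$ by $-\bg^{(p)}+\sum_q[-\varepsilon b^*_{pq}]_+\bg^{(q)}$ \cite{DWZ,NZ}.
\end{enumerate}
These facts apply to covers as well. After one step $\wh\mu_k$, the variable, row, and $c$-vector at a vertex depend only on the previous data at finitely many vertices. By induction, after finitely many steps they are computed by finitely many ordinary mutations in a finite part of the quiver. The same holds for any finite set of vertices at once.

Let $\wh\Si^*$ be obtained from $\wh\Si$ by a sequence of steps $\wh\mu_k$, followed by a relabeling which takes fibers to fibers. We call $\wh\Si^*$ \emph{opposite} to $\wh\Si$ if its principal part is again $\wh B$, and each $\wh A^*_p$ has $\bg$-vector $-\bbe_p$ with respect to $\wh\Si$. The mutation sequence is then a reddening sequence. The following lemma is well known for finite quivers; see \cite{Mul16}.

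\begin{lemma}\label{lem:opposite}
If $\wh\Si^*$ is opposite to $\wh\Si$, then $\wh\mu_k\wh\Si^*$ is opposite to $\wh\mu_k\wh\Si$.
\end{lemma}

\begin{proof}
The principal parts agree. For $q\notin\pi^{-1}(k)$, the vector $-\bbe_q$ is unchanged by (F3). Let $p\in\pi^{-1}(k)$. By (F4), applied to a finite part of the quiver containing its support, the $c$-vector of $\wh\Si^*$ at $p$ is $-\bbe_p$. So the mutated variable has $\bg$-vector $\bbe_p-\sum_q[\wh b_{pq}]_+\bbe_q$ with respect to $\wh\Si$. By (F3) this becomes $-\bbe_p$ after mutation at $p$, and the other mutations in the fiber do not change it.
\end{proof}

\begin{thm}\label{thm:unfold}
Let $\Si$ be a seed on a variety $Y$, with a coherent cover. Suppose that some sequence of steps $\wh\mu_k$, passing only through coherent covers, leads to a seed opposite to $\wh\Si$. Then every sequence of steps $\wh\mu_k$ leads to a coherent cover. In particular, $\Si$ is totally mutable.
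\end{thm}

\begin{proof}
Consider pairs $\Si,\Si^*$ of seeds on $Y$ with a common cover $\wh B$, such that $\wh\Si^*$ is opposite to $\wh\Si$ and $\pi_*\wh A^*_p=A^*_{\pi(p)}$ for all $p$. By Lemmas~\ref{lem:mut} and \ref{lem:coherent}, the hypothesis supplies one such pair. If $\wh B$ is coherent, the same lemmas and Lemma~\ref{lem:opposite} show that $\mu_k\Si,\mu_k\Si^*$ is another such pair. So it suffices to show that the cover of any such pair is coherent.

Suppose it is not. Then for some $k$ we have $c_l>0$ in \eqref{eq:defect} for some $l\ne k$. Apply $\wh\mu_k$ to both $\wh\Si$ and $\wh\Si^*$, and denote the results by primes. Let $L$ be the Laurent polynomial ring of $\mu_k\Si$. By Lemma~\ref{lem:mut}(1), which needs no assumption on signs, $L$ contains $\BC[Y]$. By the same lemma applied to $\Si^*$, it therefore contains $A_k^{*\prime}$ as well as all the $A_j^*$. For $p\in\pi^{-1}(k)$, formula \eqref{eq:defect} for $\Si^*$ now shows that
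\begin{equation}\label{eq:divides}
A_l^*\ \text{ divides }\ \pi_*\wh A_p^{*\prime}\ \text{ in }L.
\end{equation}

We compute both sides. By \eqref{eq:defect}, each $\pi_*\wh A'_q$ is a Laurent monomial in $L$. Hence so is $\ol y_j:=\pi_*\wh y'_q$, where $j=\pi(q)$. Explicitly,
\[
\ol y_k=y_k^{-1},\qquad\ol y_j=y_j\,y_k^{d_j}(1+y_k)^{-b_{jk}},\qquad d_j=\sum_{p'\in\pi^{-1}(k)}[\wh b_{qp'}]_+ .
\]
By transitivity these do not depend on the choice of $q$. They are algebraically independent, because the $y_j$ are. By Lemma~\ref{lem:opposite}, $\wh A_q^{*\prime}$ has $\bg$-vector $-\bbe_q$ with respect to $\wh\mu_k\wh\Si$. So by (F1) and (F2), $\pi_*\wh A_q^{*\prime}$ is a unit of $L$ times a polynomial
\[
F_j(\ol y)=1+\ol y_jF'_j(\ol y),\qquad F'_j(0)=1.
\]
For $q\in\pi^{-1}(l)$ we have $\pi_*\wh A_q^{*\prime}=A_l^*$. Thus \eqref{eq:divides} says that $F_l$ divides $F_k$ in $L$.

The ring $L$ is free over $\BC[\ol y^{\pm1}]$, with a basis of monomials including $1$. Also $F_l(0)=1$. So $F_l$ divides $F_k$ in the polynomial ring $\BC[\ol y]$. Now set $\ol y_k=0$. Then $F_k$ becomes $1$, while $F_l$ keeps its linear term $\ol y_l$. This is a contradiction.
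\end{proof}

To apply the theorem we construct covers from the Cartan matrix. For each component of the Dynkin diagram, grow a tree with vertices colored by that component, so that every vertex of color $i$ has exactly $-C_{ji}$ neighbors of each color $j\ne i$. This is possible because $C_{ij}=0$ if and only if $C_{ji}=0$. The rooted tree is determined up to isomorphism by the color of its root. Hence the color-preserving automorphisms act transitively on each color.

Let $\wh C$ be the Cartan matrix of the resulting forest, with entries $2$ on the diagonal and $-1$ for neighbors. For a double word $\bi$, let $\wh I$ be the set of pairs $(k,p)$ with $k$ unfrozen and $p$ a vertex of color $|i_k|$. Put
\begin{equation}\label{eq:cover}
\wh b_{(k,p),(l,q)}=\tfrac12\wh C_{qp}\,\beta_{kl}.
\end{equation}
If $p$ has color $i$, the sum of $\wh C_{qp}$ over all $q$ of color $j$ is $C_{ji}$, and its nonzero terms have a single sign. So \eqref{eq:cover} is a coherent cover of $\Si^\circ_\bi$. Its rows are given by \eqref{eq:row}, with $\Pi$ read as a product over the neighbors of $p$.

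The following moves are familiar from \cite{FG,SW} in the symmetrizable case.

\begin{lemma}\label{lem:moves}
The matrix of $\Si_\bi^\circ$ is unchanged if we change the sign of $i_1$. It is only relabeled if we exchange consecutive letters of opposite signs and different colors. If we exchange $i_k=-i_{k+1}$, it is mutated at $k$, with exchange relation
\[
A_kA'_k=A_{k^-}A_{k+1}+\Pi_k.
\]
The same holds for the cover \eqref{eq:cover}, with $\wh\mu_k$ in place of $\mu_k$.
\end{lemma}

\begin{proof}
We use \eqref{eq:row}. The sign $\ep_1$ occurs in only one unfrozen row, as the exponent of a factor equal to $1$ when $h=1$. In the second move, consider a row which begins or ends at one of the two letters. The change in $\Pi$ at that end is cancelled by the gain or loss of one factor in the product. The other rows are unaffected.

For the third move we may assume $(i_k,i_{k+1})=(-i,i)$. Then $y_k=\Pi_k/(A_{k^-}A_{k+1})$, and the move inverts this monomial. In rows $k^-$ and $k+1$, the factor $A_k\Pi_k^{-1/2}$ becomes $(A'_k)^{-1}\Pi_k^{1/2}$. In a row $l$ of color $j\ne i$ with $l<k<l^+$, the factor
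\[
\bigl(A_{k^-}A_{k+1}/A_k^2\bigr)^{-C_{ij}/2}\qquad\text{becomes}\qquad\bigl(A_{k^-}A_{k+1}/(A'_k)^2\bigr)^{C_{ij}/2}.
\]
No other row changes. This is the mutation rule. The same computation applies to $\wh C$.
\end{proof}

\begin{prop}\label{prop:total}
For every double word $\bi$, the seeds $\Si_\bi$ and $\Si^\circ_\bi$ are totally mutable.
\end{prop}

\begin{proof}
The two seeds have the same principal part. Let $\bj=(j_1,\dots,j_n)$ be the word determined by $\bi$. As in Proposition~\ref{prop:tori}, the moves of Lemma~\ref{lem:moves} connect all double words which determine $\bj$. So it suffices to treat $\Si=\Si^\circ_\bj$, where $\bj$ is viewed as a positive double word. The moves also lead, through coherent covers, from $\bj$ to the double word $(-j_n,\dots,-j_1)$. We show that the resulting seed $\wh\Si^*$ is opposite to $\wh\Si$, so that Theorem~\ref{thm:unfold} applies. In symmetrizable type this reddening sequence appears in \cite{GLS,SW}.

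By (F1) we may choose the frozen columns freely when computing $\bg$-vectors. We use frozen indices $(k,p)$ with $k^+>n$, and columns given by \eqref{eq:cover}. Then the $\wh y$ are algebraically independent, and Lemma~\ref{lem:moves} continues to hold.

Each double word along the way corresponds to a chain in $\bj$. We label its variable at $(k,p)$ by $A_p[a,b]$, where $a$ and $b$ are the first and last positions in $J_k$ with the color of $p$. From now on, the symbols $a^\pm$ and $\Pi_a$ refer to the positive word $\bj$, and $A_{a,p}$ denotes a variable of $\wh\Si$. We claim that
\begin{equation}\label{eq:lead}
A_p[a,b]=\frac{A_{b,p}}{A_{a^-,p}}\cdot\bigl(\text{a power series in the $\wh y$ with constant term }1\bigr),
\end{equation}
where $A_{a^-,p}=1$ if $a^-<0$. This holds for the initial variables. Each exchange relation along the way has the form
\[
A_p[a,b]\,A_p[a^+,b^+]=A_p[a,b^+]\,A_p[a^+,b]+\prod_qA_q[a_q,b_q].
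\]
Here $q$ runs over the neighbors of $p$, and $a_q,b_q$ are the first and last positions of its color between $a$ and $b^+$. A factor with no positions is $1$. By induction, the two terms on the right have leading monomials
\[
\frac{A_{b^+,p}A_{b,p}}{A_{a^-,p}A_{a,p}}\qquad\text{and}\qquad\frac{\Pi_{b^+}}{\Pi_a}.
\]
For a positive word, \eqref{eq:row2} reads $y_k=(A_{k^-}/A_{k^+})(\Pi_{k^+}/\Pi_k)$. So the second monomial is the first times $\wh y_{a,p}\wh y_{a^+,p}\cdots\wh y_{b,p}$. This proves \eqref{eq:lead} for the new variable.

The unfrozen variables of $\wh\Si^*$ are the $A_p[k^+,b]$, where $k$ is unfrozen in $\bj$ and $b$ is the last position of its color. We index this variable by $(k,p)$. Since $(b,p)$ is frozen, \eqref{eq:lead}, (F1), and (F2) show that its $\bg$-vector is $-\bbe_{(k,p)}$. Finally, apply \eqref{eq:row2} to the negative word. In the new indexing it again gives $y_k=(A_{k^-}/A_{k^+})(\Pi_{k^+}/\Pi_k)$ on the unfrozen columns, because reversing the word and changing all signs each invert this expression. So the principal parts agree.
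\end{proof}

\subsection{Cluster Structures on Richardson Varieties}

\begin{prop}\label{prop:AU}
Every nonempty $R_{w,\bj}$ carries a totally mutable seed $\Si$ whose cluster tori include all the $T_\CJ$. For any such seed, $\BC[R_{w,\bj}]=\CA(\Si)=\ol\CA(\Si)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:tori} and Corollary~\ref{cor:tori}, the first statement will follow once some $T_\CJ$ is the torus of a totally mutable seed. We use induction on $\ell(w)$. For $w=e$ we take $\Si^\circ_\bj$, by Propositions~\ref{prop:seed} and \ref{prop:total}.

Otherwise choose $i$ with $s_iw<w$, and consider \eqref{eq:ind}. The isomorphism $R_{w,i\bj}\cong R_{s_iw,\bj}$ identifies the tori of the chains which add position $0$ last with the tori of the chains for $\bj$. So by induction $R_{w,i\bj}$ has a totally mutable seed whose cluster tori include those of all chains. Take the chain which begins with $\{0\}$. By Lemma~\ref{lem:cut} its torus is $\BC^*\times T_\CJ$, where $\CJ$ is the chain of initial intervals of $\bj$. We freeze the factors of $z_0$ and remove the factor $\BC^*$, using Lemma~\ref{lem:freeze}. This gives the required seed on $R_{w,\bj}$.

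By Lemma~\ref{lem:mut} it remains to show that $\BC[R_{w,\bj}]\subset\CA(\Si)$. The units are scalar multiples of frozen Laurent monomials. So by Proposition~\ref{prop:smooth} it is enough to treat the $z_k$. Choose a chain with $J_1=\{k\}$. The position of $\si_{j_k}(z_k)$ is constant on its torus, so $z_k$ either vanishes identically or vanishes nowhere on this cluster torus. In the second case $z_k$ is a unit times a monomial in one cluster, by Lemma~\ref{lem:freeze}(1).
\end{proof}

By Corollary~\ref{cor:tori}, the set of cluster tori does not depend on the choices made in this proof.

\subsection{Braid Moves and Local Acyclicity}

Suppose $\bj$ and $\bj'$ differ by a braid move on an interval $J$. The two subwords parametrize the same set $S_{w_0}$, where $w_0$ is the longest element of a finite rank two subgroup of $W$. This gives an isomorphism $R_{w,\bj}\cong R_{w,\bj'}$, induced by an automorphism of $\BC^n$ which fixes the origin.

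To compare cluster tori we use two results about skew-symmetrizable seeds. First, the seeds $\Si^\circ_\bj$ for the two reduced words of $w_0$ are mutation equivalent seeds on the same variety \cite[Section 3]{SW}. Second, any two seeds in one mutation class which contain a given set of cluster variables are connected by mutations at other variables \cite{CL}.

\begin{prop}\label{prop:braid}
The isomorphism $R_{w,\bj}\cong R_{w,\bj'}$ identifies the cluster tori.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:tori}, it suffices to join the torus of one chain for $\bj$ to that of one chain for $\bj'$ by a sequence of adjacent tori. Choose chains which pass through $J$ and agree from then on. Consider the open set where $J$ and all the later intervals have their generic positions. By Lemma~\ref{lem:step} it is the product of $R_{w_J,\bj_J}$ with a torus, in the same way for both words. The tori of both chains are products with this second factor. We may therefore assume that $C$ has finite type and rank two, and that $\bj,\bj'$ are the reduced words of $w_0$. All the seeds involved are now skew-symmetrizable.

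We use induction on $\ell(w)$. The case $w=e$ is the first result quoted above. Otherwise let $s_iw<w$. The open immersion \eqref{eq:ind} identifies $\BC^*\times R_{w,\bj}$ with $\{p\ne0\}\subset R_{s_iw,\bj}$. It is the same for both words, since on $G/B_+$ it is given by left multiplication by an element of $B_+$ depending only on $p$.

Let $T$ and $T'$ be the tori of the chains of initial intervals in $R_{w,\bj}$ and $R_{w,\bj'}$. By the proof of Proposition~\ref{prop:AU} and the inductive hypothesis, $\BC^*\times T$ and $\BC^*\times T'$ are the tori of two seeds in one mutation class on $R_{s_iw,\bj}$. Both seeds contain variables associate to the prime factors of $p$. Associate cluster variables are equal. Indeed, as the $y_j$ are algebraically independent, the $F$-polynomial of one with respect to a cluster containing the other is $1$, and \cite[Corollary 6.3]{FZ07} then gives the equality.

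By the second quoted result, the two tori are therefore joined by adjacent tori inside $\{p\ne0\}=\BC^*\times R_{w,\bj}$. The cluster tori of this product are products with $\BC^*$. So $T'$ is a cluster torus of $R_{w,\bj}$.
\end{proof}

\begin{prop}\label{prop:local}
For every point of $R_{w,\bj}$ there is a seed in the mutation class such that $b_{kl}=0$ whenever $A_k$ and $A_l$ both vanish at that point. In particular, the cluster structure is locally acyclic.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:tori}, this property of a seed depends only on its torus. We use induction on the length $n$ of $\bj$.

Suppose first that $f_J\ne0$ at the given point, for some $J$ as in Lemma~\ref{lem:cut}. The torus of a chain through $J$ lies in
\[
\{f_J\ne0\}\cong R_{e,\bj_J}\times R_{w,\bj\setminus J},
\]
and is a product of tori of chains. Freezing the factors of $f_J$ gives a seed on this open set with the same torus as a product seed, hence with the same cluster tori. All of these are cluster tori of $R_{w,\bj}$, and freezing does not affect the variables vanishing at our point. The first factor has at most one unfrozen index, and the second satisfies the proposition by induction. So the proposition holds at this point.

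Taking $J=\{k\}$ deals with every point except the origin. If the origin lies in $R_{w,\bj}$, then $w=s_{j_1}\cdots s_{j_n}$. If $\bj$ is reduced, then $R_{w,\bj}$ is a point and there is nothing to prove. Otherwise, by Tits's solution of the word problem, braid moves transform $\bj$ into a word with $j_k=j_{k+1}$ for some $k$. They fix the origin, and by Proposition~\ref{prop:braid} they preserve the cluster tori. For $J=\{k,k+1\}$ we have $f_J=-1$ at the origin, so the previous case applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:rich}.

\subsection{The Cluster Ensemble}\label{sec:ensemble}

\begin{proof}[Proof of Theorem~\ref{thm:dbc}]
Part (1) follows from Propositions~\ref{prop:cell} and \ref{prop:total}. By Proposition~\ref{prop:seed} and \eqref{eq:product}, $\Si_\bi$ is a seed on $G^{u,v}\cong H\times R_{e,\bj}$ with torus $H\times T_\CJ$. By Corollary~\ref{cor:tori}, its cluster tori are the products of $H$ with those of $R_{e,\bj}$. The equalities in (2) then follow as in Proposition~\ref{prop:AU}, and local acyclicity follows from Proposition~\ref{prop:local}. Changing the shuffle in $\bi$ only changes the chain $\CJ$. Changing the reduced words of $u$ and $v$ applies braid moves to $\bj$, and the isomorphism \eqref{eq:product} commutes with these because it depends only on $(U_m,h,V_m)$. This proves (2).

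If two tori are open subsets of one variety, then their intersection is the largest open set on which the transition map is an isomorphism. So the cluster tori glue to an open immersion $a$. Its image has complement of codimension at least two by Lemma~\ref{lem:mut}(2).

By Proposition~\ref{prop:cell}, $p_G$ is a quotient map for the free action of $Z$ on $G^{u,v}$. The group $Z$ acts on $T_{\Si_\bi}$ by translations. By Proposition~\ref{prop:ansatz}, $p_M$ is $Z$-invariant and $p_G=x_\bi\circ p_M$ on this torus. Hence the kernel of $p_M$ is exactly $Z$, and $|\det\wt B|=|Z|$.

Now let $\Si'$ be mutation equivalent to $\Si_\bi$. By induction along a mutation sequence, its cluster variables are eigenfunctions of $Z$ and its $\CX$-coordinates are $Z$-invariant. Thus $Z$ acts freely by translations on $T_{\Si'}$, and $p_M$ is invariant there. Mutation preserves $|\det\wt B|$, so $p_M$ has degree $|Z|$ on $T_{\Si'}$. The $\CX$-torus of $\Si'$ is therefore $T_{\Si'}/Z$, which $p_G$ identifies with an open subset of $G^{u,v}_{\Ad}$. These identifications agree with the cluster transformations, so they glue to an open immersion $x$ extending $x_\bi$. By construction $p_M$ is regular and $x\circ p_M=p_G\circ a$. Since $p_G$ is finite and surjective, the complement of the image of $x$ also has codimension at least two.
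\end{proof}

\begin{thebibliography}{CGGLSS25}

\bibitem[BY25]{BY} H. Bao and J. Y. Ye, \emph{Upper cluster structure on Kac--Moody Richardson varieties}, arXiv:2506.10382.

\bibitem[BGL26]{BGL} G. T. Barkley, C. Gaetz, and T. Lam, \emph{Combinatorial invariance for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, arXiv:2601.07793.

\bibitem[BFZ05]{BFZ} A. Berenstein, S. Fomin, and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem[Bi26]{Bi} Y. Bi, \emph{Monoidal categories associated with Kac--Moody open Richardson varieties in symmetric type}, arXiv:2606.05184.

\bibitem[CL20]{CL} P. Cao and F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020), 1547--1572.

\bibitem[CGGLSS25]{CGGLSS} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, and J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. \textbf{38} (2025), 369--479.

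\bibitem[CGGS24]{CGGS} R. Casals, E. Gorsky, M. Gorsky, and J. Simental, \emph{Algebraic weaves and braid varieties}, Amer. J. Math. \textbf{146} (2024).

\bibitem[Dem11]{Dem} L. Demonet, \emph{Categorification of skew-symmetrizable cluster algebras}, Algebr. Represent. Theory \textbf{14} (2011), 1087--1162.

\bibitem[Deo85]{Deo} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem[DWZ10]{DWZ} H. Derksen, J. Weyman, and A. Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[FG06]{FG} V. Fock and A. Goncharov, \emph{Cluster $\CX$-varieties, amalgamation, and Poisson-Lie groups}, Algebraic Geometry and Number Theory, Progr. Math. 253, Birkh\"auser, 2006, 27--68.

\bibitem[FZ99]{FZ99} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

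\bibitem[FZ02]{FZ02} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FZ07]{FZ07} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GLSB23]{GLSB} P. Galashin, T. Lam, and M. Sherman-Bennett, \emph{Braid variety cluster structures, II: General type}, arXiv:2301.07268.

\bibitem[GLSBS22]{GLSBS} P. Galashin, T. Lam, M. Sherman-Bennett, and D. Speyer, \emph{Braid variety cluster structures, I: 3D plabic graphs}, arXiv:2210.04778.

\bibitem[GLS11]{GLS} C. Geiss, B. Leclerc, and J. Schr\"oer, \emph{Kac-Moody groups and cluster algebras}, Adv. Math. \textbf{228} (2011), 329--433.

\bibitem[GY23]{GY} K. Goodearl and M. Yakimov, \emph{Cluster algebra structures on Poisson nilpotent algebras}, Mem. Amer. Math. Soc. \textbf{290} (2023).

\bibitem[GKSS25]{GKSS} E. Gorsky, S. Kim, T. Scroggin, and J. Simental, \emph{Splicing braid varieties}, arXiv:2505.08211.

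\bibitem[GHK15]{GHK} M. Gross, P. Hacking, and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem[HL18]{HL} M. Huang and F. Li, \emph{Unfolding of acyclic sign-skew-symmetric cluster algebras and applications to positivity and $F$-polynomials}, Adv. Math. \textbf{340} (2018), 221--283.

\bibitem[JO26]{JO} W.-S. Jung and S.-j. Oh, \emph{Folding of cluster algebras}, arXiv:2611.17677.

\bibitem[Kum02]{Kum} S. Kumar, \emph{Kac-Moody Groups, their Flag Varieties and Representation Theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[Mul13]{Mul13} G. Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. \textbf{233} (2013), 207--247.

\bibitem[Mul16]{Mul16} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. \textbf{23} (2016), Paper 2.47.

\bibitem[NZ12]{NZ} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

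\bibitem[SW21]{SW} L. Shen and D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma \textbf{9} (2021), e66.

\bibitem[Tit87]{Tits} J. Tits, \emph{Uniqueness and presentation of Kac-Moody groups over fields}, J. Algebra \textbf{105} (1987), 542--573.

\bibitem[Wil13]{Wil} H. Williams, \emph{Cluster ensembles and Kac-Moody groups}, Adv. Math. \textbf{247} (2013), 1--40.

\end{thebibliography}

\end{document}
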